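# The Quantum Query Complexity of Learning Sparse and Random Graphs via Edge Detecting Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** An edge detecting query on a set of nodes reports whether the set spans an edge of a hidden graph. We determine how many such queries are needed to learn the graph when they can be made in superposition. For graphs with at most $k$ edges and degeneracy at most $\alpha$, the answer is $\Theta(\alpha\sqrt k\,\log k/\log 2\alpha)$ for every $1\le\alpha\le\sqrt k$. In particular, it is $\Theta(\sqrt k\log k)$ for forests and planar graphs, and $\Theta(k)$ for arbitrary graphs. The logarithmic factor is needed even for matchings and Hamiltonian cycles, although it is absent from quantum group testing. For Erdős–Rényi graphs with $n$ nodes and $\bar k$ edges on average, the answer is $\Theta(\sqrt{\bar k}\log n)$ when the average degree is bounded. In denser regimes it is $\bar k^{3/2}/n$ up to one logarithmic factor.

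## I. Introduction

In graph learning via edge detecting queries, a learner chooses sets of nodes and is told, for each set, whether it contains an edge. The problem is a form of group testing in which the items are pairs of nodes and every pool must be a clique.

Li, Fresacher and Scarlett [1] showed that this constraint costs little for Erdős–Rényi graphs: $O(\bar k\log n)$ non-adaptive queries suffice. Each query returns one bit, so this order is optimal for all classical learners, adaptive or not.

The counting argument fails for a learner that can query in superposition, and quantum group testing with $k$ defectives takes only $\Theta(\sqrt k)$ queries [7], [8]. We ask how many queries such a learner needs for graphs, and whether the clique constraint is still harmless. We find that it is not, and we determine its cost.

### A. Related Work

Classically, $O(k\log n)$ adaptive queries learn any graph with $k$ edges [2], [3], whereas non-adaptive learning is much harder in the worst case [4]. Recent work on Erdős–Rényi graphs has concentrated on decoding time [5], [6].

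Montanaro and Shao [9] introduced the quantum problem. They learn arbitrary graphs with $O(k\log(\sqrt k\log n)+\sqrt k\log n)$ queries, and their two-clique instance shows that $\Omega(k)$ are needed. The closest work to ours is that of Ferber and Hardiman [10], who learn graphs of maximum degree $d$ with $O(d\sqrt k\log(k/d)\log^{11/2}n)$ queries. These general bounds give nothing below order $k$ once $d\ge\sqrt k$, even for trees. For bounded degree, the best lower bound we know of is the $\Omega(\sqrt k)$ inherited from group testing.

### B. Contributions

Our worst-case results are summarized below. Here $\tilde O$ hides logarithmic factors in $n$.

| Graph class | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| Matchings, Hamiltonian cycles, bounded degree | $\Omega(\sqrt k)$ | $O(\sqrt k\log k\log^{11/2}n)$ | $\Theta(\sqrt k\log k)$ |
| Forests, planar graphs | $\Omega(\sqrt k)$ | $\tilde O(k)$ | $\Theta(\sqrt k\log k)$ |
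| Degeneracy $\alpha$ | $\Omega(\sqrt k+\alpha^2)$ | $\tilde O(k)$ | $\Theta\big(\alpha\sqrt k\frac{\log k}{\log 2\alpha}\big)$ |
| Arbitrary graphs | $\Omega(k)$ | $O(k\log(\sqrt k\log n)+\sqrt k\log n)$ | $\Theta(k)$ |

In more detail:

- We prove two converse bounds that capture the logarithmic factor. One tracks entanglement entropy. The other uses the representation theory of the symmetric group, and applies to matchings and sparse random graphs.
- We give one algorithm that is order-optimal for all $\alpha$. It uses the quantum Zeno effect to find independent sets, and lets each node choose in superposition when it is tested. The second idea yields $\log\alpha$ bits per node at the cost of one.
- We obtain the exact order for Erdős–Rényi graphs of bounded average degree (Corollary 1).

For denser random graphs, our bounds differ by a factor of $\log n$. Our algorithm is adaptive, we count only queries, and we do not improve any classical bound.

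## II. Setup

The hidden graph is $G=(V,E)$ with $|V|=n$. For $L\subseteq V$, let $Y_G(L)=1$ if $L$ contains an edge, and $Y_G(L)=0$ otherwise. A quantum query is the unitary
$$O_G|L,b\rangle=|L,b\oplus Y_G(L)\rangle .$$
An algorithm alternates $t$ queries with unitaries that do not depend on $G$, and then measures to obtain an estimate $\hat G$. Its error probability is $P_{\rm e}=\mathbb P[\hat G\ne G]$.

Logarithms are natural. We write $N(T)$ for the set of neighbors of $T$, and $e(W)$ for the number of edges inside $W$.

### A. Sparsity Level

A graph has *degeneracy* at most $\alpha$ if its nodes can be ordered so that each has at most $\alpha$ later neighbors. Such a graph is $(\alpha+1)$-colorable and satisfies $e(W)\le\alpha|W|$. Every graph with $k$ edges has degeneracy at most $\sqrt{2k}$.

Let $Q(n,k,\alpha)$ be the least $t$ achieving $P_{\rm e}\le1/3$ on every graph with at most $k$ edges and degeneracy at most $\alpha$. Asymptotics are taken as $k\to\infty$.

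For random graphs we use the regime of [1]: $G\sim{\rm ER}(n,q)$ with $q=\Theta(n^{-2(1-\theta)})$ for a fixed $\theta\in(0,1)$. Then $\bar k=q\binom n2=\Theta(n^{2\theta})$, and $P_{\rm e}$ is also averaged over $G$.

### B. Typical Graphs

**Lemma 1.** With probability $1-o(1)$, the graph $G\sim{\rm ER}(n,q)$ has the following properties:

1. It has at most $2\bar k$ edges and degeneracy $O(1+nq)$.
2. It has no independent set of size $\ell_0=\lceil 4q^{-1}\log n\rceil+1$.
3. If $\theta\le1/2$, then $\Theta(\bar k)$ of its components are single edges.

The proof is in Appendix A.

## III. Algorithm-Independent Converse Bounds

**Theorem 1.** For $1\le\alpha\le\sqrt k$ and $n\ge2k$,
$$Q(n,k,\alpha)=\Omega\Big(\alpha\sqrt k\,\frac{\log k}{\log2\alpha}\Big).$$

*Proof.* The adversary method gives $\Omega(\alpha\sqrt k)$, which suffices for $\alpha>k^{1/8}$ (Appendix B). For smaller $\alpha$, we construct a family with entropy $\Omega(k\log k)$ on which one query creates only $O(\alpha^{-1}\sqrt k\log2\alpha)$ entanglement (Appendix C). ∎

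That family has nodes of large degree, so matchings need a different argument. Call a family of distinct graphs $\{G_\pi\}$, indexed by the permutations of $[m]$, a *permutation family* if the following holds for every $L$. Either $Y_{G_\pi}(L)=1$ for all $\pi$, or there are $S,T\subseteq[m]$ such that $Y_{G_\pi}(L)=\mathbb 1\{\pi(S)\cap T\neq\emptyset\}$ for all $\pi$.

The matchings with edges $a_ib_{\pi(i)}$ form such a family. So do the Hamiltonian cycles $a_1b_{\pi(1)}a_2b_{\pi(2)}\cdots a_mb_{\pi(m)}$, with $S=\{i:a_i\in L\text{ or }a_{i+1}\in L\}$.

**Theorem 2.** Identifying a uniformly random member of a permutation family with probability at least $1/2$ requires $\Omega(\sqrt m\log m)$ queries.

*Proof.* We use a central element of the group algebra that measures how much permutation symmetry the learner has left intact. It must change by $\Theta(m\log m)$, and one query changes it by $O(\sqrt m)$. See Appendix D. ∎

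**Theorem 3.** For $G\sim{\rm ER}(n,q)$, achieving $P_{\rm e}\le1/3$ requires $\Omega(\sqrt{\bar k}\log n)$ queries if $\theta\le1/2$, and $\Omega(\bar k^{3/2}/(n\log n))$ queries if $\theta>1/2$.

*Proof.* Let $\theta\le1/2$. Orient each single-edge component at random. Reveal the set of tails, the set of heads, and all other edges. The remaining graphs form a permutation family and are equally likely. By Lemma 1, for some value of the revealed data we have $m=\Theta(\bar k)$ and conditional success probability at least $1/2$. Now apply Theorem 2. The case $\theta>1/2$ is in Appendix B. ∎

## IV. Algorithmic Upper Bounds

### A. ZENO Subroutine

Let $T$ and $S$ be disjoint sets, with $T$ independent. Call $v\in S$ *free* if it has no neighbor in $S\cup T$, and let $s(T,S)$ be the number of nodes of $S$ that are not free.

Encode a subset $I\subseteq S$ with one qubit per node. Let $F$ be the sum of the bit flips on these qubits, and let $P$ project onto the sets $I$ for which $T\cup I$ is independent. Define
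$$Z_{T,S}=\exp(-i\pi PFP/2).$$
The projector does not act on the free qubits, so each of them rotates from $|0\rangle$ to $-i|1\rangle$ independently of the rest. Write ${\rm ZENO}(T,S)$ for the result of measuring $Z_{T,S}|\emptyset\rangle$. We obtain:

- **(Z1)** ${\rm ZENO}(T,S)$ is a set $I\subseteq S$ that contains all free nodes, and $T\cup I$ is independent.
- **(Z2)** If $S$ is independent, then $I=S\setminus N(T)$ and $Z_{T,S}^2|\emptyset\rangle=(-1)^{|S\setminus N(T)|}|\emptyset\rangle$.

A *priced circuit* is a fixed sequence of $G$-independent unitaries and calls to $Z_{T,S}$. The sets $T,S,I$ are held in registers and may be in superposition, but $T\cup I$ must be independent at every call. Each call has a parameter $\sigma>0$, fixed in advance. Its *price* is
$$\sigma+\bar s/\sigma,$$
where $\bar s$ is the expectation of $s(T,S)$ at that call. Values $\sigma<1$ are allowed. Measurements and random choices can be included by deferring them.

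**Lemma 2.** For every priced circuit and every $\Xi\ge1$, there is an algorithm with $O(\Xi)$ queries whose output is within total variation distance $1/10$ of the circuit's output, on every graph for which the total price is at most $\Xi$.

The proof (Appendix E) implements $Z_{T,S}$ by frequent measurement [11], using many queries that are almost never positive. It then compresses these queries. The compression is in the spirit of Lin and Lin [12], and uses the transducers of Belovs, Jeffery and Yolcu [13].

### B. HASH Subroutine

The location test of [1] and the bipartite routine of [9] read an address one bit at a time. Algorithm 1 reads $b$ bits for many nodes at once, using Bernstein–Vazirani decoding [14]. Let $N=2^b$.

> **Algorithm 1: HASH$(T,U,K)$**
>
> *Input:* an independent set $T$, a set $U$ disjoint from $T$, and a set $K$ of known edges.
>
> 1. Draw a uniformly random $h:T\to\mathbb F_2^b$. Put $T_r=\{v\in T:\langle r,h(v)\rangle=1\}$ for $r\in\mathbb F_2^b$.
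> 2. Give each $u\in U$ a register $r_u$ in uniform superposition over $\mathbb F_2^b$.
> 3. For each $r\in\mathbb F_2^b$, do the following coherently:
>    - Let $S_r=\{u:r_u=r\}$, and let $S'_r$ consist of the nodes of $S_r$ with no $K$-neighbor in $S_r$.
>    - Apply $Z_{\emptyset,S'_r}$ to $|\emptyset\rangle$ to obtain $I_r$, and record $A_r=S_r\setminus I_r$.
>    - Apply $Z^2_{T_r,I_r}$ to a fresh register in state $|\emptyset\rangle$.
>    - Uncompute $S_r,S'_r,I_r$ from the $r_u$ and $A_r$.
> 4. Measure each $r_u$ in the Hadamard basis to obtain $y_u$. Return $h$ and $(y_u)$.

**Lemma 3.** Suppose that $K\subseteq E$, and let $u\in U$ and $v\in T$.

1. If $uv\notin E$, then $\mathbb P[y_u=h(v)]=1/N$.
2. If $v$ is the only neighbor of $u$ in $T$, and $u$ has at most $N/100$ neighbors in $U$, then $\mathbb P[y_u=h(v)]\ge0.96$.
3. HASH makes $3N$ calls, whose values $\bar s$ sum to at most $2e_1/N+2e_2$. Here $e_1$ counts the edges inside $U$ that are not in $K$, and $e_2$ counts the edges between $U$ and $T$.

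The proof is in Appendix F.

### C. LEARN Algorithm

Algorithm 2 finds the edges at nodes of low degree and recurses on the remaining nodes. For a large absolute constant $C$, set
$$p=\frac{2^{-15}}{\alpha},\qquad R=\Big\lceil \frac{C\log 2k}{p}\Big\rceil,\qquad \ell=\Big\lceil\frac{C\log2k}{\log N}\Big\rceil,$$
where $N$ is the least power of two that is at least $100/p$. A *$p$-sample* of $W$ contains each node of $W$ independently with probability $p$.

> **Algorithm 2: LEARN$(W,\kappa)$**
>
> *Input:* a set $W$ with $|W|\le2k$ and $e(W)\le\kappa$. If $\kappa<1$, return $\emptyset$.
>
> 1. Run ${\rm ZENO}(\emptyset,S)$ on $R$ independent $p$-samples. Let $W_1$ be the set of nodes returned fewer than $Rp/2$ times. Run LEARN$(W_1,\kappa/16)$, and fix a degeneracy ordering of the resulting graph.
> 2. Define SAMPLE as follows. Draw a $p$-sample $S$. With probability $1/2$, keep only the nodes of $S\cap W_1$ that have no later neighbor in $S\cap W_1$. Return ${\rm ZENO}(\emptyset,S)$.
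> 3. Repeat $R$ times: obtain $T$ from SAMPLE, draw a $p$-sample $S$, and compute $I={\rm ZENO}(T,S\setminus T)$. The nodes in $S\cap(T\cup I)$ *pass*. Let $W_2$ be the set of nodes that pass fewer than $\frac{255}{256}Rp$ times.
> 4. Set $K=\emptyset$. In each epoch $j=0,\dots,\lceil C\log 2k\rceil$, perform $512/p$ rounds of the following:
>    - Run SAMPLE and keep each returned node with probability $1/16$, giving $T$.
>    - Let $U$ be the set of nodes in $W\setminus(W_2\cup T)$ with no $K$-neighbor in $T$.
>    - Run HASH$(T,U,K)$ independently $\ell$ times. Add $uv$ to $K$ if $y_u=h(v)$ in at least half of the runs.
> 5. Return $K\cup{\rm LEARN}(W_2,\kappa/16)$.

**Theorem 4.** For $1\le\alpha\le\sqrt{2k}$ and every $n$, any graph with at most $k$ edges and degeneracy at most $\alpha$ can be learned with $P_{\rm e}\le1/5$ using
$$O\Big(\alpha\sqrt k\,\frac{\log 2k}{\log2\alpha}\Big)$$
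queries.

*Proof.* Each epoch halves the expected number of unknown edges with an endpoint outside $W_2$, and its price is proportional to the square root of that number. The two recursive calls each involve at most $\kappa/16$ edges. See Appendix G. ∎

Combining Theorems 1, 3 and 4 with Lemma 1 gives our main conclusion.

**Corollary 1.** For $1\le\alpha\le\sqrt k$ and $n\ge2k$, we have $Q(n,k,\alpha)=\Theta(\alpha\sqrt k\log k/\log2\alpha)$. For $G\sim{\rm ER}(n,q)$, the least number $t^*$ of queries achieving $P_{\rm e}\le1/3$ satisfies
$$t^*=\Theta\big(\sqrt{\bar k}\log n\big)\quad\text{if }\theta\le\tfrac12,\qquad\quad \Omega\Big(\frac{\bar k^{3/2}}{n\log n}\Big)\le t^*\le O\Big(\frac{\bar k^{3/2}}{n}\Big)\quad\text{if }\theta>\tfrac12 .$$

## V. Conclusion

We have determined the quantum query complexity of graph learning as a function of the number of edges and the degeneracy. Classically, a random graph costs the same order of queries as group testing. For quantum learners it costs a logarithmic factor more when $\theta\le1/2$, and a polynomial factor more when $\theta>1/2$.

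It remains open to close the $\log n$ gap for $\theta>1/2$, to decide whether Theorem 1 holds with maximum degree in place of degeneracy, and to treat hypergraphs.

## Appendix A: Proof of Lemma 1 (Typical Graphs)

The bound on the number of edges follows from Chernoff's inequality. For $c=\lceil10(1+nq)\rceil$, the probability that some $j$ nodes span at least $cj$ edges is at most
$$\Big[\frac{en}{j}\Big(\frac{ejq}{2c}\Big)^{c}\Big]^j\le\Big(\frac j{2n}\Big)^j .$$
The sum over $j\le n$ tends to zero. Hence every subgraph has a node of degree below $2c$, which proves part 1.

The expected number of independent sets of size $\ell_0$ is at most $n^{\ell_0}e^{-q\ell_0(\ell_0-1)/2}\le n^{-\ell_0}$, which proves part 2.

If $\theta\le1/2$, the number of single-edge components has mean $\mu=\bar k(1-q)^{2(n-2)}=\Theta(\bar k)$. Its variance is at most $\mu+\mu^2((1-q)^{-4}-1)=o(\mu^2)$, which proves part 3. ∎

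## Appendix B: Converse Bounds for Independent Edges

We use the following average-case form of the adversary method [15], [16]. Let $\mu$ be a distribution on a finite family of graphs, and let $P_L$ project onto the span of the vectors $|G\rangle$ for which the answer to $L$ is $0$.

**Lemma 4.** Let $\Gamma\succeq0$ satisfy $\Gamma\sum_G\sqrt{\mu(G)}|G\rangle=0$. For $h>0$, put
$$\Lambda=\max_L\|(I-P_L)\Gamma P_L\|,\qquad\delta=\sum_G\mu(G)\langle G|\mathbb 1\{\Gamma<h\}|G\rangle .$$
Any $t$-query algorithm with success probability $P_{\rm s}\ge\sqrt\delta$ satisfies $2\Lambda t\ge h(P_{\rm s}-\sqrt\delta)^2$.

*Proof.* Let $\psi_G$ be the state of the algorithm on $G$. Put $\Psi=\sum_G\sqrt{\mu(G)}|G\rangle\psi_G$ and $w=\langle\Psi|\Gamma|\Psi\rangle$. Initially $w=0$, and only queries change $w$. In the basis $|L\rangle|\pm\rangle$, a query acts on the first register as $I$ or $2P_L-I$. The latter negates the off-diagonal blocks of $\Gamma$, so a query increases $w$ by at most $2\Lambda$.

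Let $M_G$ be the projectors of the final measurement, $M=\sum_G|G\rangle\langle G|\otimes M_G$, and $\Pi=\mathbb 1\{\Gamma<h\}$. The vectors $M_G\psi_G$ are orthogonal, so $\|\Pi M\Psi\|^2\le\delta$. Therefore
$$P_{\rm s}=\langle M\Psi|\Psi\rangle\le\sqrt\delta+\|(I-\Pi)\Psi\|\le\sqrt\delta+\sqrt{w/h}.\qquad∎$$

Now suppose that $G$ consists of fixed edges together with each pair of a set $\mathcal C$, independently with probability $q\le1/2$, where $q|\mathcal C|\to\infty$. Suppose also that every set that can receive the answer $0$ contains at most $c$ pairs of $\mathcal C$. We claim that success probability $1/2$ requires
$$t=\Omega\big(|\mathcal C|\sqrt{q/c}\big).\tag{1}$$

Use one qubit per pair of $\mathcal C$. Put $\phi=\sqrt{1-q}\,|0\rangle+\sqrt q\,|1\rangle$ and $\Gamma=\sum_{e\in\mathcal C}(I-|\phi\rangle\langle\phi|_e)$. With $h=q(1-q)|\mathcal C|$, we have
$$\delta=\mathbb P\big[{\rm Binomial}(|\mathcal C|,2q(1-q))<h\big]=o(1).$$
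The nonzero entries of $(I-P_L)\Gamma P_L$ have modulus at most $\sqrt q$, and correspond to adding one edge inside $L$. Each column has at most $c$ of them and each row has at most one. Hence $\Lambda\le\sqrt{qc}$, and (1) follows.

**The bound $\Omega(\alpha\sqrt k)$.** We take disjoint copies of the instance in [9]. Let $\beta=\lceil\alpha/2\rceil$, and form $c=\lfloor k/\alpha^2\rfloor$ blocks, each consisting of two cliques of size $\beta$. Let $\mathcal C$ contain the pairs joining the two cliques of a block, and let $q=1/2$.

These graphs have at most $k$ edges, at most $2k$ nodes, and maximum degree at most $\alpha$. An independent set contains at most one pair of $\mathcal C$ per block. Thus (1) gives $t=\Omega(\beta^2\sqrt c)=\Omega(\alpha\sqrt k)$.

**Theorem 3 for $\theta>1/2$.** Modify the oracle to answer $1$ on every set of size at least $\ell_0$. By Lemma 1, this changes the success probability by $o(1)$. The proof of (1) applies to the modified oracle, with $|\mathcal C|=\binom n2$ and $c\le\ell_0^2$. It gives $t=\Omega(n^2q^{3/2}/\log n)$, as required. ∎

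## Appendix C: Proof of Theorem 1 for $\alpha\le k^{1/8}$

### A. Entanglement Created by an OR

**Lemma 5.** Let $\Psi$ be a pure state on $\mathsf A\otimes\mathsf B$, where $\mathsf B$ includes registers $x_1,\dots,x_m$ of dimension $d\ge2$. Let $t_1,\dots,t_m$ be commuting projectors, with $t_i$ acting only on $\mathsf A$ and $x_i$, and put $P=\prod_i(I-t_i)$. Applying $2P-I$ changes the entropy of $\mathsf B$ by $O(\sqrt m\log d)$.

*Proof.* Write $\psi=P\Psi$ and $\varphi=\Psi-\psi$. Let $\rho,\rho',\rho_\psi$ be the reductions to $\mathsf B$ of $\psi+\varphi$, $\psi-\varphi$ and $\psi$. Put
$$\omega=\tfrac13\big(\rho+\rho'+I/\dim\mathsf B\big),\qquad H=-\log\omega .$$
Since $\omega\succeq\rho/3$, the quantity ${\rm Tr}\,\rho H$ exceeds the entropy of $\rho$ by an amount in $[0,\log3]$. The same holds for $\rho'$. The change in entropy is therefore at most
$$\log3+4|\langle\varphi|H|\psi\rangle|\le\log 3+4\|(I-P)H\psi\|.$$

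Let $\omega_i=({\rm Tr}_{x_i}\omega)\otimes I_{x_i}$ and $H_i=-\log\omega_i$. Then $H_i$ commutes with $t_i$, so $t_iH_i\psi=0$. Using $I-P\preceq\sum_it_i$ and $\rho_\psi\preceq\frac32\omega$, we obtain
$$\|(I-P)H\psi\|^2\le\sum_i\|(H-H_i)\psi\|^2\le\tfrac32\sum_i{\rm Tr}\,\omega(H-H_i)^2 .$$

Each trace is $O(\log^2d)$. This is a known bound on the variance of conditional entropy [17], and we include a proof. The function $\Phi(z)=\omega_i^z\omega^{1/2-z}$ has squared Frobenius norm ${\rm Tr}\,\omega_i^{2x}\omega^{1-2x}$, where $x={\rm Re}\,z$. This equals $1$ at $x=0$ and $d$ at $x=1/2$. It is at most $d$ at $x=-1/2$, because $\omega\preceq d\,\omega_i$.

The three-lines theorem gives $\|\Phi(z)\|\le d^{|x|}$ for $|x|\le1/2$. Cauchy's estimate on the circle of radius $1/(2\log_2d)$ then yields
$${\rm Tr}\,\omega(H-H_i)^2=\|\Phi'(0)\|^2\le8\log_2^2d.\qquad∎$$

### B. The Hard Family

Let $\beta=\lceil\alpha/2\rceil$, $m=\lfloor k/(2\beta^2)\rfloor$ and $M=\lceil\sqrt m\rceil$. Take $m$ disjoint cliques of size $\beta$, and $M$ further nodes called hubs. Join each clique node to an independent, uniformly random set of $\beta$ hubs.

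There are at most $k$ edges and at most $2k$ nodes. Ordering the hubs last shows that the degeneracy is at most $2\beta-1\le\alpha$. Since $M/\beta=\Omega(k^{1/4})$, the family has entropy
$$m\beta\log\binom M\beta=\Omega(k\log k).$$

Let $\mathsf A$ hold the uniform superposition of these graphs, and let $\mathsf B$ be the algorithm's memory. Before a query on $L$, the algorithm can compute a flag indicating whether $L$ contains two nodes of one clique. It can also compute $x_i\in\{0,\dots,\beta\}$, identifying the first node of $L$ in clique $i$, if any. Both are uncomputed after the query.

Move the flag, the answer qubit and the $M$ hub qubits to $\mathsf A$. Let $t_i$ project onto the event that the answer qubit is $|-\rangle$, the flag is off, and the node $x_i$ is adjacent to a hub in $L$. Up to a unitary on $\mathsf A$, the query is the reflection of Lemma 5 with $d=\beta+1$. Moving the $M+2$ qubits there and back changes the entropy by $O(M)$.

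Hence each query increases the entropy of $\mathsf B$ by $O(\sqrt m\log2\alpha)$. This entropy starts at zero. By the Holevo and Fano inequalities, it ends at $\Omega(k\log k)$ if $P_{\rm e}\le1/3$. Since $\sqrt m=\Theta(\sqrt k/\alpha)$, the theorem follows. ∎

## Appendix D: Proof of Theorem 2 (Permutation Families)

For $a\in U\subseteq[m]$, define the element
$$X_a^U=\sum_{b\in U\setminus\{a\}}(a\,b)$$
of the group algebra of $\mathfrak S_m$, and write $X_a=X_a^{[m]}$. We use two standard facts [18].

- The Jucys–Murphy elements $J_i=X_i^{[i]}$ commute, and symmetric polynomials in them are central.
- The eigenvalues of $X_a^U$ are contents of boxes in Young diagrams. In the ordinary action on tensor powers of $\mathbb C^\nu$, these diagrams have at most $\nu$ rows, so $X_a^U\succeq-\nu I$.

Set
$$\nu=\lceil\sqrt m\rceil,\qquad\eta=6m^{3/4},\qquad g(x)=\tfrac12\log(1+x^2/\eta^2).$$
Note that $\eta\ge3\nu$. The main step is the following inequality.

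**Lemma 6.** In every unitary representation of $\mathfrak S_m$, for every $S\subseteq[m]$ and every unit vector $\psi$,
$$\sum_{a\in S}\big\|\big(g(X_a)-g(X_a^S)\big)\psi\big\|^2\le121m .$$

### A. Deducing the Theorem

Let $\mathfrak S_m$ act on the vectors $|\pi\rangle$ by permuting arguments. Put
$$\Gamma_0=\sum_{i=1}^mg(J_i),\qquad\gamma=\sum_{i=0}^{m-1}g(i)=\Theta(m\log m),\qquad\Gamma=\gamma I-\Gamma_0 .$$
We have $\|J_i\|\le i-1$, and $J_i$ acts as $i-1$ on the uniform vector. Thus $\Gamma\succeq0$, and $\Gamma$ annihilates the uniform vector.

The normalized trace of $J_i^2$ is $i-1$, so that of $\Gamma_0$ is at most $m^2/\eta^2=o(\gamma)$. By Markov's inequality, Lemma 4 applies with $h=\gamma/2$ and $\delta=o(1)$. It remains to show that $\Lambda=O(\sqrt m)$.

A nonzero projector $P_L$ has the form $P=\prod_{a\in S}(I-t_a)$, where $t_a$ projects onto the permutations with $\pi(a)\in T$. Let $\psi=P\psi$ be a unit vector, and let $a\in S$.

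Since $\Gamma_0$ is central, conjugating by $(a\,m)$ shows that $\Gamma_0-g(X_a)$ is a combination of permutations fixing $a$. These commute with $t_a$, and $t_a\psi=0$. Moreover, permutations of $S$ preserve the range of $P$, so $t_ag(X_a^S)\psi=0$. Consequently
$$\|(I-P)\Gamma\psi\|^2\le\sum_{a\in S}\|t_a\Gamma_0\psi\|^2=\sum_{a\in S}\big\|t_a\big(g(X_a)-g(X_a^S)\big)\psi\big\|^2\le121m .$$
This proves Theorem 2, given Lemma 6.

### B. An Estimate on Tensor Powers

**Lemma 7.** Let $S\subseteq K\subseteq[m]$. In the ordinary action on $(\mathbb C^\nu)^{\otimes K}$, every unit vector $\psi$ satisfies
$$\sum_{a\in S}\big\|\big(\log(X_a^K+\eta)-\log(X_a^S+\eta)\big)\psi\big\|^2\le20m .$$

*Proof.* We differentiate an analytic family, as in the commutator estimates of Rochberg and Weiss [19]. Put $A_a=X_a^K+\eta$ and $B_a=X_a^S+\eta$. Then $A_a=B_a+W_a$, where $W_a=\sum_{b\in K\setminus S}(a\,b)\succeq-\nu I$. Define
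$$\Phi(z)=\bigoplus_{a\in S}A_a^z\varphi_a,\qquad\varphi_a=B_a^{-z}\psi .$$
The quantity to be bounded is $\|\Phi'(0)\|^2$.

*The line ${\rm Re}\,z=-1/2$.* Since $B_a\succeq2\nu I$, we have $A_a\succeq B_a/2$, and hence $A_a^{-1}\preceq2B_a^{-1}$. It follows that $\|\Phi(z)\|^2\le2|S|$.

*The line ${\rm Re}\,z=1/2$.* Here
$$\|\Phi(z)\|^2=|S|+\sum_{a\in S}\langle\varphi_a|W_a|\varphi_a\rangle .$$
Add two copies of $\mathbb C^\nu$, labeled $0$ and $*$. Let $C_a=\sum_y\langle y|_a\langle y|_0$ and $E=\sum_{a\in S}C_a^\dagger C_a\succeq0$. Direct calculation gives $C_aC_a^\dagger=\nu I$ and $C_aC_b^\dagger C_b=C_a(a\,b)$ for $b\ne a$. Hence $C_aE=C_a(X_a^S+\nu)$. As $E$ commutes with $X_a^S$, we deduce that
$$C_aB_a^{-z}=C_a(E-\nu+\eta)^{-z}.$$

Let $\Psi=\psi\otimes\sum_y|y\rangle_0|y\rangle_*$, so that $\|\Psi\|^2=\nu$. The vector $C_aB_a^{-z}\Psi$ is $\varphi_a$ with site $a$ renamed $*$. Writing $W=\sum_{b\in K\setminus S}(*\,b)$, we get
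$$\sum_{a\in S}\langle\varphi_a|W_a|\varphi_a\rangle=\langle\Psi|E(E-\nu+\eta)^{-1}W|\Psi\rangle .$$
The operator $E(E-\nu+\eta)^{-1}$ lies between $0$ and $I$. It acts on different sites from $W$, and $W+\nu I\succeq0$. The right-hand side is therefore at most
$$\langle\Psi|W+\nu I|\Psi\rangle=|K\setminus S|+\nu^2,$$
since the partial trace of a swap is the identity. Thus $\|\Phi(z)\|^2\le m+\nu^2\le5m$.

By the three-lines theorem, $\|\Phi\|^2\le5m$ throughout the strip. Cauchy's estimate with radius $1/2$ completes the proof. ∎

### C. Proof of Lemma 6

The lemma is an inequality in the group algebra. It therefore suffices to prove it in one representation that contains every irreducible representation.

Take an alphabet with $\nu$ even letters and $\nu$ odd letters, and write $|x|\in\{0,1\}$ for parity. On the $m$-th tensor power of its span, let $\varepsilon_b=\pm1$ be the parity operator at site $b$, and set
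$$e^b_{xy}=(\varepsilon_1\cdots\varepsilon_{b-1})^{|x|+|y|}\,|x\rangle\langle y|_b .$$
At different sites these operators commute, except that two parity-changing operators anticommute. The signed permutation action is
$$(a\,b)\mapsto\sum_{x,y}(-1)^{|y|}e^a_{xy}e^b_{yx}.$$
By the hook theorem of Berele and Regev [20], this action contains the irreducible representation $\lambda$ whenever $\lambda_{\nu+1}\le\nu$. Every partition of $m$ satisfies this condition.

Separating terms by parity gives
$$X_a^U=\varepsilon_aY_a^U+D+D^\dagger .$$
Here $Y_a^U$ is the sum of the ordinary swaps of site $a$ with the other sites of $U$ that have the same parity. The remaining part is $D=\sum_{x\text{ odd}}D_x$, where
$$D_x=\sum_{y\text{ even}}e^a_{xy}Q_{yx},\qquad Q_{yx}=\sum_{b\in U\setminus\{a\}}e^b_{yx}.$$

We claim that $D$ is small. Restrict to a subspace on which each letter $x$ occurs a fixed number $m_x$ of times in $U$. Each $D_x$ preserves this subspace. The anticommutation relations give
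$$Q_{yx}Q_{yx}^\dagger+Q_{yx}^\dagger Q_{yx}=\sum_{b\in U\setminus\{a\}}(e^b_{yy}+e^b_{xx}).$$
Hence
$$D_xD_x^\dagger=e^a_{xx}\sum_yQ_{yx}Q_{yx}^\dagger\preceq(m+\nu m_x)I.$$
The $D_x$ have orthogonal ranges, so $\|D\|^2\le\sum_{x\text{ odd}}(m+\nu m_x)\le2\nu m$. Since $D$ maps the even sector at $a$ to the odd sector, we also have $\|D+D^\dagger\|=\|D\|\le\eta$.

For Hermitian $X$ and $X'$,
$$\log(\eta+iX)-\log(\eta+iX')=\int_0^\infty\big[(\eta+u+iX')^{-1}-(\eta+u+iX)^{-1}\big]\,du .$$
The norm of this integral is at most $\|X-X'\|/\eta$. Taking Hermitian parts gives $\|g(X)-g(X')\|\le\|X-X'\|/\eta$. As $g$ is even and $\varepsilon_a$ commutes with $Y_a^U$, it follows that $\|g(X_a^U)-g(Y_a^U)\|\le1$.

Also $Y_a^U\succeq-\nu I$, and $|g(y)-\log(1+y/\eta)|\le1$ for $y\ge-\eta/3$. Therefore $g(X_a)-g(X_a^S)$ is within $4$, in operator norm, of
$$\log(Y_a^{[m]}+\eta)-\log(Y_a^S+\eta).$$

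These last operators preserve the parity of every site. Fix the parities, and apply Lemma 7 separately to the even sites and to the odd sites. The square root of the sum in Lemma 6 is then at most $\sqrt{40m}+4\sqrt m\le11\sqrt m$. ∎

## Appendix E: Proof of Lemma 2 (Simulation of Priced Circuits)

### A. Frequent Measurement

Fix a large number $J$. In this subsection, $O(\cdot)$ may depend on the circuit but not on $J$.

Replace a call with parameter $\sigma$ by $\lceil J\sigma\rceil$ steps. Each step applies $e^{-i\delta F}$, where $\delta=\pi/(2\lceil J\sigma\rceil)$, and then queries $T\cup I$, writing the answer on a fresh qubit. After the first positive answer, all later queries are made on $\emptyset$.

On the branch where all answers are negative, a step acts as $Pe^{-i\delta F}P=e^{-i\delta PFP}P+O(\delta^2)$. This branch therefore stays within $O(1/J)$ of the state of the priced circuit.

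We next show that
$$\|(I-P)FP\|\le\sqrt{2s(T,S)} .$$
There are at most $s(T,S)$ ways to create an edge by adding one node to an independent set. Conversely, a set containing an edge arises in this way from at most two independent sets, because the added node must lie in all of its edges. The Schur test gives the bound.

Thus a call produces the first positive answer with probability at most $5\bar s/(J\sigma)+O(J^{-2})$. The error term also covers the component, of norm $O(1/J)$, on which the independence requirement may fail.

We obtain an algorithm with $t_0\le J\sum\sigma+O(1)$ queries, whose expected number of positive answers is
$$w_1\le\frac5J\sum\frac{\bar s}{\sigma}+O(J^{-2}).$$
Its output distribution tends to that of the circuit as $J\to\infty$.

### B. Compressing the Queries

Write this algorithm as $U_{t_0}O_G\cdots O_GU_0$, acting on a space $\mathcal H$, with initial state $\xi$ and final state $\tau$. Write $O_G=I-2\Pi$, where $\Pi$ is a projector. If $\psi_j$ is the state just before query $j$, then $\sum_j\|\Pi\psi_j\|^2\le w_1$. Define
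$$v_j=J^{-1/2}(I-\Pi)\psi_j+J^{1/2}\Pi\psi_j,\qquad v=\bigoplus_jv_j .$$
For large $J$, we have $\|v\|^2\le t_0/J+Jw_1\le6\Xi$.

Let $M$ be the $2\times2$ reflection that fixes $(1,J^{-1/2})$ and negates the orthogonal vector $(1,-J^{1/2})$. Then
$$M(\psi_j,O_Gv_j)=(O_G\psi_j,v_j).$$

Define a unitary $\mathcal S$ on $\mathcal H\oplus\mathcal H^{\oplus t_0}$ as follows:

1. Apply $O_G$ to each of the last $t_0$ summands. This takes one query, made on $\emptyset$ in the first summand.
2. Apply $U_0$ to the first summand.
3. For $j=1,\dots,t_0$, apply $M$ to the first summand and summand $j$, and then apply $U_j$ to the first summand.

By induction on $j$, we have $\mathcal S(\xi\oplus v)=\tau\oplus v$.

Now work in $\mathcal H^{\oplus t}\oplus\mathcal H^{\oplus t_0}$, and apply $\mathcal S$ once to each of the $t$ copies of $\mathcal H$, reusing the second part. This maps $t^{-1/2}(\xi,\dots,\xi,v)$ to $t^{-1/2}(\tau,\dots,\tau,v)$. If we start with $0$ in place of $v$, we end within distance $2\|v\|/\sqrt t$ of $t^{-1/2}(\tau,\dots,\tau,0)$. A suitable $t=O(\Xi)$ makes this distance at most $1/20$. ∎

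## Appendix F: Proof of Lemma 3 (HASH Subroutine)

Let $\chi_u(r)=\mathbb 1\{N(u)\cap T_r\ne\emptyset\}$. By (Z2), the state before Step 4 is
$$N^{-|U|/2}\sum_{(r_u)}|(r_u)\rangle\bigotimes_r\sum_{A}a(S_r,A)\prod_{u\in S_r\setminus A}(-1)^{\chi_u(r)}|A\rangle ,$$
where the amplitudes $a(S,A)$ do not depend on $h$. If $u\notin S$ has no neighbor in $S$, then adding $u$ to $S$ multiplies all amplitudes by a fixed phase, and $u$ never appears in $A$.

**Part 1.** Measuring the other registers $r_{u'}$ and all records $A_r$ does not change the distribution of $y_u$. For any fixed outcome of these measurements, the factors $(-1)^{\chi_{u'}(r_{u'})}$ with $u'\ne u$ form a global sign. Hence the distribution of $y_u$ depends on $h$ only through $\chi_u$, that is, through the values of $h$ on $N(u)\cap T$. If $uv\notin E$, then $h(v)$ is uniform and independent of $y_u$.

**Part 2.** Here $\chi_u(r)=\langle r,h(v)\rangle$. Fix the values of the other registers $r_{u'}$. The remaining state has the form
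$$N^{-1/2}\sum_r(-1)^{\langle r,h(v)\rangle}|r\rangle\Theta_r ,$$
where the $\Theta_r$ are unit vectors on the records. They are all equal for those $r$ that no neighbor of $u$ has chosen, which is a fraction at least $0.99$ of all $r$. Thus
$$\mathbb P[y_u=h(v)]=\Big\|\frac1N\sum_r\Theta_r\Big\|^2\ge0.98^2>0.96 .$$

**Part 3.** The $r_u$ are used only as controls during Step 3, so their distribution remains uniform and independent. An edge inside $U$ lies within one set $S_r$ with probability $1/N$, and edges of $K$ never lie within $S'_r$. This contributes at most $2e_1/N$.

The sets $I_r$ are disjoint and independent, so $\sum_rs(T_r,I_r)\le e_2$. Each of these calls is made twice. ∎

## Appendix G: Proof of Theorem 4 (LEARN Upper Bound)

Every fixed set $T$ used in a call is empty or is a subset of a ZENO output. The independence requirement therefore always holds. The sequence of calls depends only on $k$ and $\alpha$, so Algorithm 2 is a priced circuit.

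Degrees below are taken in $G[W]$. Call a node *light* if its degree is at most $32\alpha$, and note that $32\alpha p=2^{-10}$. At most $\kappa/(16\alpha)$ nodes are not light, and they span at most $\kappa/16$ edges. We say that an event is *likely* if it fails with probability $(2k)^{-\Omega(C)}$.

### A. Correctness

**Steps 1 and 2.** By (Z1), a light node is returned with probability at least $p(1-2^{-10})$. By Chernoff's inequality, it is likely that $W_1$ contains no light node, and that every node outside $W_1$ is returned with probability at least $p/4$. The first recursive call is then valid.

Once $G[W_1]$ is known, the pruned set in Step 2 is independent, and contains each node of $W_1$ with probability at least $p(1-\alpha p)$. Thus the output $T$ of SAMPLE is contained in a $p$-sample, and
$$\mathbb P[v\in T]\ge p/8\quad\text{for every }v\in W.\tag{2}$$

**Step 3.** A light node $u$ passes if it lies in $S$ and has no neighbor in $S\cup T$. This has probability at least $p(1-1/512)$.

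Suppose instead that $\mu=p\deg(u)>1$, and let $X=|T\cap N(u)|$. By (2), $\mathbb EX\ge\mu/8$. Containment in a $p$-sample gives $\mathbb EX^2\le2\mu^2$. Hence $\mathbb P[X>0]\ge1/128$. Passing requires $u\in S$ and $X=0$, so it has probability at most $p(1-1/128)$.

It is therefore likely that $W_2$ contains no light node, and that every node outside $W_2$ has degree at most $1/p$. The second recursive call is then valid.

**Step 4.** By Lemma 3, a given non-edge is added to $K$ in a given round with probability at most
$$2^\ell N^{-\ell/2}\le N^{-\ell/4}\le(2k)^{-C/4}.$$
So it is likely that $K\subseteq E$ throughout.

Call an edge of $G[W]$ *outstanding* if it is not in $K$ and has an endpoint $u\notin W_2$. Let $uv$ be such an edge. By (2), the probability that $v$ is the only neighbor of $u$ in the thinned set $T$ is at least
$$\frac p{128}-\frac1p\cdot\frac{p^2}{256}=\frac p{256}.$$
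In that case $u\in U$, and Lemma 3 with Markov's inequality shows that $uv$ is added with probability at least $1/2$.

Thus each outstanding edge survives an epoch with probability at most $1/2$. During epoch $j$, the expected number of outstanding edges is at most $\kappa2^{-j}$, and it is likely that none remain at the end. Step 5 then returns exactly the edges of $G[W]$.

The recursion has $O(k^{1/4})$ calls to LEARN, and we have used polynomially many likely events in total. For sufficiently large $C$, they all hold except with probability at most $(2k)^{-4}/100$.

### B. Total Price

Outside HASH, use $\sigma=\sqrt\kappa/\alpha$. All sets in these calls are contained in $p$-samples, drawn independently for $T$ and $S$, so $\bar s\le4p^2\kappa$. There are $O(\alpha\log2k)$ such calls, with total price $O(\sqrt\kappa\log2k)$.

Inside HASH in epoch $j$, use
$$\sigma=\frac{\sqrt{\kappa_j}}{\alpha},\qquad\kappa_j=\max\{\kappa2^{-j},1/k\}.$$
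All edges counted by $e_1$ and $e_2$ in Lemma 3 are outstanding. The set $T$ is drawn afresh in each round, so $\mathbb Ee_1\le\kappa_j$ and $\mathbb Ee_2\le2p\kappa_j$. Since $N=\Theta(\alpha)$, one run of HASH has price
$$O\Big(\alpha\sigma+\frac{\kappa_j}{\alpha\sigma}\Big)=O(\sqrt{\kappa_j}).$$
An epoch contains $O(\alpha\ell)$ runs, and $\sum_j\sqrt{\kappa_j}=O(\sqrt\kappa)$.

We have $\ell=\Theta(\log2k/\log2\alpha)$, and hence $\log2k=O(\alpha\ell)$. The price therefore satisfies
$$\Xi(\kappa)\le O(\alpha\ell\sqrt\kappa)+2\,\Xi(\kappa/16),$$
which gives $\Xi(k)=O(\alpha\ell\sqrt k)$.

This calculation ignores branches on which a likely event fails. On every branch there are $O(k^2)$ calls, with $s\le2k$ and $1/(2k)\le\sigma\le\sqrt k$. These branches thus add $O(k^4)\cdot(2k)^{-4}=O(1)$ to the price.

### C. Removing the Dependence on $n$

First compute $I_0={\rm ZENO}(\emptyset,V)$. By (Z1), the set $V\setminus I_0$ contains only non-isolated nodes, so it has size at most $2k$. Apply LEARN to it, and color the resulting graph with $\alpha+1$ colors.

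For each color class $T$, replace $T$ by ${\rm ZENO}(\emptyset,T)$, which changes nothing if the coloring is correct. Then compute ${\rm ZENO}(T,I_0)$. By (Z2), this reveals $N(T)\cap I_0$. With $\sigma=\sqrt k$, all of these calls together have price $O(\alpha\sqrt k)$.

We now know all non-isolated nodes, and a second application of LEARN to them recovers $G$. The circuit errs with probability at most $1/50$ and has price $O(\alpha\ell\sqrt k)$. Lemma 2 completes the proof. ∎
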